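\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Optimal density bounds for the fastest journey through a compact star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod has recently shown that, in a static spherical star whose radial pressure obeys $0\leq p\leq\rho$,
the light travel time $T_{\text{c}}$ along a diameter cannot exceed the travel time $T_{\text{s}}$ along a
surface semicircle if
$\Lambda\equiv4\pi R^2\rho_{\text{max}}\leq\frac32[1-(2/\pi)^{2/5}]\simeq0.248$
[here $R$ is the radius of the star and $\rho_{\text{max}}$ is its maximum density].
In the present paper we determine the {\it best possible} constant under the same assumptions.
It is $\Lambda^*=\frac32\sin^2\chi_*\simeq0.615$, where
$\chi_*+\sin\chi_*\cos\chi_*=\pi\sin\chi_*\cos^2\chi_*$.
We also strengthen the conclusion: for $\Lambda\leq\Lambda^*$, {\it no} route between the two antipodal
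points is faster than the diameter.
For perfect fluid stars with arbitrary density profiles, we prove the same statement with the optimal
constant $\Lambda^*=1$.
If the dominant energy condition is imposed on both the radial and the tangential pressures, the optimal
constant for $T_{\text{c}}\leq T_{\text{s}}$ is set by an explicit two-layer star and is
$\Lambda^*\simeq0.80$.
For the first two classes of matter we also find the least upper bound on $T_{\text{c}}$ at given mass,
radius, and maximum density.
\end{abstract}
\maketitle

\section{Introduction}

A diameter of a Euclidean ball is shorter than any other curve with the same end points. In particular, a
signal that moves at the speed of light between the poles of a ball of radius $R$ needs the times
\cite{Noteunits}
\begin{equation}\label{flat}
T_{\text{c}}=2R\qquad\text{and}\qquad T_{\text{s}}=\pi R
\end{equation}
to go through the center and around the surface, respectively. Gravity can reverse this ordering. Clocks
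run slowly deep inside a compact star, and a distant observer may find that a detour saves time.

The effect was quantified by Hod \cite{Hod1} in terms of the dimensionless parameter
\begin{equation}\label{Lam}
\Lambda\equiv4\pi R^2\rho_{\text{max}}\ ,
\end{equation}
where $\rho_{\text{max}}$ is the maximum energy density. For fluid stars of {\it constant} density he
found that the surface route wins precisely when $\Lambda>1$. He later considered arbitrary density
profiles, with a radial pressure in the range $0\leq p\leq\rho$, and proved that \cite{Hod2}
\begin{equation}\label{Hod}
\Lambda\leq\frac32\Big[1-\Big(\frac2\pi\Big)^{2/5}\Big]\simeq0.248
\quad\implies\quad T_{\text{c}}\leq T_{\text{s}}\ .
\end{equation}
This criterion covers the Sun and typical white dwarfs, but it does not reach neutron stars.

Related questions have been studied by other authors. Cabrera Palmer and Marolf \cite{CPM} derived
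{\it lower} bounds on signaling times from the weak energy condition. Wang and Jia \cite{WJ} computed the
fastest routes in the singular isothermal sphere and in the relativistic Plummer model, and found that
these routes can bend away from the center. Comparison with a constant density star is a classical tool
for bounding pressures and redshifts \cite{Buch,MV,SV}. Urbano and Veerm\"ae \cite{UV} applied it to the
echo times of stars whose density decreases outwards. To the best of our knowledge, the constant in
(\ref{Hod}) has not been improved.

Two questions therefore arise: (1) What is the {\it largest} constant for which the implication
(\ref{Hod}) holds? (2) When is the diameter the fastest of {\it all} routes between its end points?

The goal of the present paper is to answer both questions. Under the assumptions of \cite{Hod2} they turn
out to be governed by the same critical value, $\Lambda^*\simeq0.615$. For perfect fluids both are
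governed by $\Lambda^*=1$. We shall also answer the first question for matter that obeys the dominant
energy condition in all directions. No equation of state and no monotonicity of the density will be
assumed.

\section{Description of the system}

We consider a static, horizonless, spherically symmetric object with a regular center and the line element
\begin{equation}\label{metric}
ds^2=-N^2dt^2+y^{-2}dr^2+r^2d\Omega^2\ ,\qquad y=\sqrt{1-\frac{2m(r)}{r}}\ ,
\end{equation}
where $N(r)>0$. (In the notation of \cite{Hod2}, $y^2=\mu$ and $N=e^{-\delta}\sqrt\mu$.) Let $\rho$, $p$,
and $p_T$ be the energy density, the radial pressure, and the tangential pressure. The Einstein equations
and the conservation law read
\begin{equation}\label{Ein}
m'=4\pi r^2\rho\ ,\qquad
\frac{rN'}{N}=\frac{m/r+4\pi r^2p}{y^2}\ ,\qquad
rp'=-(\rho+p)\frac{rN'}{N}+2(p_T-p)\ ,
\end{equation}
with $m(0)=0$. The functions $\rho$ and $p_T$ are bounded and piecewise continuous, $p$ is continuous,
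and all three vanish for $r>R$. Thus $p(R)=0$, and $N=y=\sqrt{1-2M/r}$ for $r\geq R$, where $M=m(R)$.

We always assume $0\leq\rho\leq\rho_{\text{max}}$, and we treat three classes of matter:
\begin{align}
&\text{Class I:}   && p\leq w\rho\quad\text{for a fixed}\ w\in[\tfrac13,1]\ ,\label{cI}\\
&\text{Class II:}  && p_T\geq p\ ,\label{cII}\\
&\text{Class III:} && |p|\leq\rho\quad\text{and}\quad|p_T|\leq\rho\ .\label{cIII}
\end{align}
Class I with $w=1$ contains all the objects studied in \cite{Hod2} (see also \cite{Notereg}). Class II
contains all perfect fluids. Class III is defined by the full dominant energy condition.

Where $8\pi r^2\rho_{\text{max}}<3$ we use the variables
\begin{equation}\label{chi}
x=\sin\chi=r\sqrt{\frac{8\pi\rho_{\text{max}}}{3}}\ ,\qquad c=\cos\chi\ .
\end{equation}
A subscript $R$ marks their surface values, so that $x_R^2=2\Lambda/3$. The inequality
$m\leq\frac{4\pi}{3}r^3\rho_{\text{max}}$ gives
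\begin{equation}\label{ybound}
8\pi r^2\rho\leq3x^2\ ,\qquad c\leq y\leq1\ ,\qquad C\equiv\frac MR\leq\frac\Lambda3\ .
\end{equation}
In all our estimates $\rho_{\text{max}}$ serves only as an upper bound on $\rho$. It may therefore be
replaced by a larger number whenever this is convenient.

For classes II and III we shall need the functions
\begin{equation}\label{vZ}
v\equiv y\,\frac{rN'}{N}\ ,\qquad Z\equiv y+v=\frac{1+y^2+8\pi r^2p}{2y}\ .
\end{equation}
The first two equations in (\ref{Ein}) become
\begin{equation}\label{rhop}
8\pi r^2\rho=1-y^2-2ryy'\ ,\qquad 8\pi r^2p=2yv+y^2-1\ .
\end{equation}
Differentiating $2yZ=1+y^2+8\pi r^2p$, and using the third equation in (\ref{Ein}) together with
(\ref{rhop}), one finds
\begin{equation}\label{Zeq}
ryZ'=8\pi r^2p_T-v^2\ .
\end{equation}
The density does not appear explicitly in this equation. The variable $Z$ and the identity (\ref{Zeq})
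are known from the study of bounds on $2m/r$, which goes back to Bondi \cite{Bondi,And,KS}. In the
notation of Karageorgis and Stalker \cite{KS}, $4Z^2=w_1$.

We shall repeatedly use Gr\"onwall's argument: if $E'\leq\kappa E$, then $E\exp(-\int\kappa\,dr)$ is
non-increasing, so the inequality $E\leq0$ propagates outwards. If $E'\geq\kappa E$, it propagates
inwards.

\section{Optimal upper bounds on the crossing times of compact objects}

In this section we find, for each class of matter, the least upper bound on $T_{\text{c}}/T_{\text{s}}$
at given $\Lambda$. We then refine the bounds by fixing the mass as well.

\subsection{The two travel times and a reference geometry}

The traveler may use non-gravitational forces and thin tunnels, and may move arbitrarily close to the
speed of light. The least time needed for a given route, as measured at infinity, is then its length in
the optical metric
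\begin{equation}\label{opt}
dt^2=h^2(d\sigma^2+d\Omega^2)\ ,\qquad h\equiv\frac rN\ ,\qquad d\sigma\equiv\frac{dr}{ry}\ .
\end{equation}
For the diameter and for the surface semicircle this gives
\begin{equation}\label{times}
T_{\text{c}}=2\int_0^R\frac{dr}{Ny}\ ,\qquad T_{\text{s}}=\frac{\pi R}{\sqrt{1-2C}}\ ,\qquad
\frac{T_{\text{c}}}{T_{\text{s}}}=\frac{2}{\pi R}\int_0^R\frac{N(R)}{N(r)}\,\frac{dr}{y}\ .
\end{equation}

We call a pair of positive functions $(\bar N,\bar y)$ a {\it reference geometry} for the object if
\begin{equation}\label{ref}
y\geq\bar y\qquad\text{and}\qquad\frac{N'}{N}\leq\frac{\bar N'}{\bar N}\qquad\text{for}\quad0<r<R\ .
\end{equation}
We define $\bar h$ and $\bar\sigma$ as in (\ref{opt}), and we let $\ell(r)=\int_0^r\bar h\,d\bar\sigma$
be the optical distance from the center in the reference geometry. The normalization of $\bar N$ is
irrelevant, so a common constant factor in $\bar h$ and $\ell$ will be dropped. Integration of
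(\ref{ref}) gives $N(R)/N(r)\leq\bar N(R)/\bar N(r)$, and hence
\begin{equation}\label{Q}
\frac{T_{\text{c}}}{T_{\text{s}}}\leq Q\equiv\frac{2\ell(R)}{\pi\bar h(R)}\ .
\end{equation}

\subsection{Objects with a bounded radial pressure}

Consider an object of class I with $\Lambda<3/2$, and put $\alpha=(1+3w)/2$. Equations (\ref{Ein}) and
(\ref{ybound}) give $rN'/N\leq\alpha x^2/c^2$. A reference geometry is therefore
\begin{equation}\label{refI}
\bar y=c\ ,\qquad\bar N=c^{-\alpha}\ ,\qquad\bar h=xc^\alpha\ ,\qquad d\ell=c^\alpha d\chi\ .
\end{equation}
With $k=2\Lambda/3$, the bound (\ref{Q}) becomes
\begin{equation}\label{QI}
\frac{T_{\text{c}}}{T_{\text{s}}}\leq Q_{\text{I}}(\Lambda)
=\frac{2\int_0^{\chi_R}\cos^\alpha\chi\,d\chi}{\pi x_Rc_R^\alpha}
=\frac2\pi\int_0^1\Big(\frac{1-ku^2}{1-k}\Big)^{\alpha/2}\frac{du}{\sqrt{1-ku^2}}\ .
\end{equation}
The last form shows that $Q_{\text{I}}$ increases strictly with $\Lambda$, from $2/\pi$ to infinity, and
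that it increases with $w$.

This bound cannot be lowered. Take $\rho=\rho_{\text{max}}$ throughout the star. Let $p=w\rho$ for
$r\leq R-\epsilon$, let $p$ fall linearly to zero at $r=R$, and define $N$ and $p_T$ by (\ref{Ein}).
These objects obey $0\leq p\leq w\rho$, and their ratio $T_{\text{c}}/T_{\text{s}}$ tends to
$Q_{\text{I}}(\Lambda)$ as $\epsilon\to0$. Their outer layer carries a large tangential tension. The
assumptions of \cite{Hod2} allow this, whereas classes II and III exclude it.

\subsection{Fluid stars with arbitrary density profiles}

For an object of class II, Eqs. (\ref{rhop}) and (\ref{Zeq}) give
\begin{equation}\label{F}
rZ'\geq F(y,Z)\equiv4Z-2y-\frac{Z^2+1}{y}\ ,
\end{equation}
with equality for a perfect fluid. Let barred quantities describe any regular perfect fluid solution with
$\bar p\geq0$, $\bar p(R)=0$, and $\bar m(r)\geq m(r)$ on $[0,R]$. We claim that it is a reference
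geometry.

Clearly $\bar y\leq y\leq1$. Equation (\ref{vZ}) gives $\bar Z\geq1$, so
$\partial_uF(u,\bar Z)=(\bar Z^2+1)/u^2-2\geq0$ for $0<u\leq1$. It follows that
$F(y,\bar Z)\geq F(\bar y,\bar Z)=r\bar Z'$, and therefore
\begin{equation}\label{ZG}
r(Z-\bar Z)'\geq F(y,Z)-F(y,\bar Z)=\Big(4-\frac{Z+\bar Z}{y}\Big)(Z-\bar Z)\ .
\end{equation}
At the surface, $Z=\frac12(y+1/y)\leq\frac12(\bar y+1/\bar y)=\bar Z$. By (\ref{ZG}) the inequality
$Z\leq\bar Z$ propagates inwards, and so
\begin{equation}\label{compII}
\frac{rN'}{N}=\frac Zy-1\leq\frac{\bar Z}{\bar y}-1=\frac{r\bar N'}{\bar N}\ .
\end{equation}
This proves the claim.

For $\Lambda<4/3$ we may choose the interior Schwarzschild solution of density $\rho_{\text{max}}$ and
radius $R$. It has $\bar y=c$ and $\bar N\propto\gamma-c$, where $\gamma=3c_R>1$. Thus
$\bar h=x/(\gamma-c)$, $d\ell=d\chi/(\gamma-c)$, and
\begin{equation}\label{sphere}
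\frac{d\bar h}{d\ell}=\frac{\gamma c-1}{\gamma-c}\ ,\qquad
\Big(\frac{d\bar h}{d\ell}\Big)^2=1-(\gamma^2-1)\bar h^2\ .
\end{equation}
The first expression decreases strictly with $\chi$, so the second gives $\bar h=a_0\sin(\ell/a_0)$ with
$a_0=(\gamma^2-1)^{-1/2}$. This is the known fact that the optical geometry of a constant density star
is part of a round sphere \cite{Fish}. Evaluating (\ref{sphere}) at the surface, with
$\vartheta=\ell(R)/a_0\in(0,\pi)$, we obtain
\begin{equation}\label{QII}
\frac{T_{\text{c}}}{T_{\text{s}}}\leq Q_{\text{II}}(\Lambda)=\frac{2\vartheta}{\pi\sin\vartheta}\ ,
\qquad\cos\vartheta=\frac{1-\Lambda}{\sqrt{1-2\Lambda/3}}\ .
\end{equation}
The constant density star attains this bound.

\subsection{Objects that obey the full dominant energy condition}

Consider an object of class III with $\Lambda\leq1$. We shall show that the extremal object has constant
density, a core with $p_T=+\rho$, and a crust with $p_T=-\rho$. We first construct it and then prove that
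it is a reference geometry.

For $y=c$ and $p_T=\pm\rho_{\text{max}}$, Eq. (\ref{Zeq}) reads
\begin{equation}\label{Ric}
x\frac{dv_+}{d\chi}=4x^2-v_+^2\ ,\qquad x\frac{dv_-}{d\chi}=-2x^2-v_-^2\ .
\end{equation}
We require $v_+$ to be regular at the center, and we set $v_-(\chi_R)=x_R^2/(2c_R)$, which expresses
$p(R)=0$. The substitution $v_\pm=x\,d\ln N_\pm/d\chi$ turns (\ref{Ric}) into Legendre equations, with
the solutions
\begin{align}
N_+&=\sum_{n=0}^\infty a_n\Big(\frac{1-c}{2}\Big)^n\ ,\qquad a_0=1\ ,\qquad
a_{n+1}=\frac{n^2+n+4}{(n+1)^2}\,a_n\ ,\label{Np}\\
N_-&=c\,\Big\{1-\frac32c_Rx_R^2\,[g(c)-g(c_R)]\Big\}\ ,\qquad
g(c)\equiv\operatorname{artanh}c-\frac1c\ .\label{Nm}
\end{align}
We use $v_-$ only on the interval adjacent to the surface in which $N_->0$.

The coefficients in (\ref{Np}) are positive, so $v_+\geq0$. The function $E=v_+-2x^2$ vanishes at the
center and obeys $x\,dE/d\chi=-4x^2c(1-c)-(v_++2x^2)E$, so $E\leq0$. Equation (\ref{Ric}) then gives
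$dv_+/d\chi\geq4xc^2$, and hence $v_+\geq\frac43(1-c^3)$. Thus $v_+$ is increasing and
\begin{equation}\label{vp}
\tfrac43x^2\leq v_+\leq2x^2\ .
\end{equation}
Since $c\geq1/\sqrt3$, this implies $v_+>x^2/(2c)$ for $x>0$. In particular $v_+>v_-$ at the surface.
Moving inwards, $v_+$ decreases to zero while $v_-$ increases. The two functions therefore cross at
exactly one point $\chi_1$. We define
\begin{equation}\label{refIII}
\bar y=c\ ,\qquad
\bar N=\begin{cases}
N_+(\chi)\,N_-(\chi_1)/N_+(\chi_1)&\text{for}\ \ \chi\leq\chi_1\ ,\\
N_-(\chi)&\text{for}\ \ \chi\geq\chi_1\ .
\end{cases}
\end{equation}
The corresponding function $\bar v$ is continuous. In the crust, $v_-(\chi_R)\leq\bar v\leq v_+$, so
$x^2/(2c)\leq\bar v\leq2x^2$ in both layers. By (\ref{rhop}), the radial pressure is continuous and lies
between $0$ and $\rho_{\text{max}}$. Hence (\ref{refIII}) describes an object of class III.

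We now verify (\ref{ref}) for an arbitrary object of this class, beginning with the crust. The inequality
$p_T\geq-\rho_{\text{max}}$ and Eq. (\ref{Zeq}) give
\begin{equation}\label{Fm}
rZ'\geq F_-(y,Z)\equiv2Z-y-\frac{Z^2+3x^2}{y}\ .
\end{equation}
The function $\bar Z=c+v_-$ obeys $r\bar Z'=F_-(c,\bar Z)$, and $\bar Z\geq1$ because $\bar p\geq0$.
Hence $F_-(u,\bar Z)$ is non-decreasing for $0<u\leq1$, and
$r(Z-\bar Z)'\geq[2-(Z+\bar Z)/y](Z-\bar Z)$. As before, $Z\leq\bar Z$ at the surface. This inequality
propagates inwards, so (\ref{compII}) holds in the crust.

In the core we must integrate outwards, and for this purpose we replace $Z$ by
\begin{equation}\label{U}
U\equiv Z-x^2y=v+c^2y\ .
\end{equation}
Equations (\ref{rhop}) and (\ref{Zeq}) yield
\begin{equation}\label{Ueq}
ryU'=8\pi r^2\Big(p_T+\frac{x^2}{2}\rho\Big)-v^2-\frac{x^2}{2}-\frac32x^2y^2\ .
\end{equation}
Using $p_T\leq\rho\leq\rho_{\text{max}}$, we obtain
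\begin{equation}\label{G}
rU'\leq G(y,U)\equiv2c^2U-Dy-\frac{B(U)}{y}\ ,\qquad D=c^4+\frac32x^2\ ,\qquad
B(U)=U^2-\frac52x^2-\frac32x^4\ .
\end{equation}
The function $\bar U=v_++c^3$ obeys $r\bar U'=G(c,\bar U)$. By (\ref{vp}),
\begin{equation}\label{key}
B(\bar U)-Dc^2=v_+^2+2c^3v_+-4x^2\leq4x^2(x^2+c^3-1)\leq0\ .
\end{equation}
Since $y\geq c$ and $D>0$, it follows that
$G(y,\bar U)-G(c,\bar U)=(y-c)[B(\bar U)/(yc)-D]\leq0$. Therefore
\begin{equation}\label{UG}
r(U-\bar U)'\leq G(y,U)-G(y,\bar U)=\Big(2c^2-\frac{U+\bar U}{y}\Big)(U-\bar U)\ .
\end{equation}
Near the center, $y$, $c$, $U$, and $\bar U$ are all $1+O(r^2)$. The coefficient in (\ref{UG}) is thus
$O(r^2)$, and Gr\"onwall's argument can be started at $r=0$, where $U=\bar U$. It gives $U\leq\bar U$,
and consequently
\begin{equation}
\frac{rN'}{N}=\frac Uy-c^2\leq\frac{\bar U}{c}-c^2=\frac{r\bar N'}{\bar N}\ .
\end{equation}

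This completes the verification of (\ref{ref}). We have proved that
\begin{equation}\label{QIII}
\frac{T_{\text{c}}}{T_{\text{s}}}\leq Q_{\text{III}}(\Lambda)
=\frac{2c_R}{\pi x_R}\int_0^{\chi_R}\frac{d\chi}{\bar N}\ ,
\end{equation}
with equality for the two-layer star (\ref{refIII}).

\subsection{Objects of given mass}

The mass $M$, if packed at the density $\rho_{\text{max}}$, would fill a ball whose radius and density
parameter are
\begin{equation}\label{core}
r_0=\Big(\frac{3M}{4\pi\rho_{\text{max}}}\Big)^{1/3}\leq R\ ,\qquad
\Lambda_0=\frac{3M}{r_0}=(9C^2\Lambda)^{1/3}\ .
\end{equation}
We shall show that such a ball, surrounded by vacuum out to $r=R$, has the longest crossing time:
\begin{equation}\label{mass}
T_{\text{c}}\leq\frac{\pi r_0\,Q(\Lambda_0)}{\sqrt{1-2M/r_0}}+2(R-r_0)+4M\ln\frac{R-2M}{r_0-2M}\ .
\end{equation}
Here $Q=Q_{\text{I}}$ and $\Lambda_0<3/2$ for class I, while $Q=Q_{\text{II}}$ and $\Lambda_0<4/3$ for
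class II. There is no separate restriction on $\Lambda$.

For class II, the fluid ball has the mass function
$\bar m=\min\{\frac{4\pi}{3}r^3\rho_{\text{max}},M\}\geq m$. By Sec. III C it is a reference geometry.
It has the same $T_{\text{s}}$ as the given object, and its crossing time is the right-hand side of
(\ref{mass}). The bound follows from (\ref{Q}).

For class I, define $Y(r)=(N/y)\int_0^rdr/(Ny)$, so that $T_{\text{c}}=2Y(R)$. The field equations give
$[\ln(N/y)]'=4\pi r(\rho+p)/y^2$. With $\beta=1+w\leq2$, this implies
\begin{equation}\label{Y}
Y'\leq\frac{r+\beta m'Y}{r-2m}\ .
\end{equation}
Let $2V(r,m)$ be the right-hand side of (\ref{mass}) with $(R,M)$ replaced by $(r,m)$, at fixed
$\rho_{\text{max}}$. It is defined for $0<m\leq M$ and $r\geq r_0(m)$, it extends continuously to
$V(r,0)=r$, and it satisfies $\partial_rV=r/(r-2m)$.

Along the curve $r=r_0(m)$, the function $V$ coincides with the function $Y$ of a constant density ball
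with $p=w\rho$, for which (\ref{Y}) is an equality. Hence $W\equiv\partial_mV-\beta V/(r-2m)$ vanishes on
this curve. Moreover,
\begin{equation}
\partial_rW=\frac{(2-\beta)r+\beta V}{(r-2m)^2}>0\ ,
\end{equation}
so $W\geq0$ for $r\geq r_0(m)$. Since $m'\geq0$, along the actual mass profile we have
\begin{equation}
\frac{d}{dr}\big[Y-V(r,m(r))\big]\leq\frac{\beta m'}{r-2m}\,\big[Y-V(r,m(r))\big]\ .
\end{equation}
This also holds in a central cavity, where $m=0$ and $V=r$. The coefficient is bounded and $Y=V=0$ at the
center. Thus $Y(R)\leq V(R,M)$, which is (\ref{mass}).

In both classes the bound is approached by taking the extremal (or nearly extremal) object of radius
$r_0$ and moving a vanishingly small part of its mass into an envelope that extends to $r=R$. It is
therefore the least upper bound.

\section{Through, around, or in between?}

We now extract the critical values of $\Lambda$, and then extend the comparison from the surface
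semicircle to arbitrary routes.

\subsection{The critical density parameters}

Each function $Q(\Lambda)$ is the least upper bound on $T_{\text{c}}/T_{\text{s}}$ in its class. The
optimal critical value is thus the point at which $Q$ crosses unity.

For class I with $w=1$, Eq. (\ref{QI}) gives $Q_{\text{I}}=(\chi_R+x_Rc_R)/(\pi x_Rc_R^2)$. Hence
\begin{equation}\label{LI}
\Lambda^*_{\text{I}}=\frac32\sin^2\chi_*\simeq0.615\ ,\qquad
\chi_*+\sin\chi_*\cos\chi_*=\pi\sin\chi_*\cos^2\chi_*\qquad(w=1)\ ,
\end{equation}
where $\chi_*\simeq0.695$ is the unique root in $(0,\pi/2)$. For $w=1/3$ one has
$Q_{\text{I}}=2/(\pi c_R)$, and so
\begin{equation}\label{Lthird}
\Lambda^*_{\text{I}}=\frac32\Big(1-\frac{4}{\pi^2}\Big)\simeq0.892\qquad(w=\tfrac13)\ .
\end{equation}
For intermediate $w$ the critical value lies between these two numbers.

For class II, the function $\vartheta/\sin\vartheta$ is increasing, so $Q_{\text{II}}\leq1$ exactly when
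$\vartheta\leq\pi/2$. Equation (\ref{QII}) then gives
\begin{equation}\label{LII}
\Lambda^*_{\text{II}}=1\ .
\end{equation}

For class III, the function $Q_{\text{III}}$ is continuous. It is also strictly increasing: apply
(\ref{QIII}) with an enlarged $\rho_{\text{max}}$ to the two-layer star, and note that $y>\bar y$ for
$r>0$. The two-layer star belongs to class I with $w=1$, so $Q_{\text{III}}\leq Q_{\text{I}}$. The
constant density fluid star with $\Lambda=1$ has $0\leq p\leq\rho/\sqrt3$ and belongs to class III, so
$Q_{\text{III}}(1)\geq1$. The optimal constant is therefore the unique root of
\begin{equation}\label{LIII}
Q_{\text{III}}(\Lambda^*_{\text{III}})=1\ ,
\end{equation}
and it lies between the values (\ref{LI}) and (\ref{LII}).

To locate this root we evaluate (\ref{Np})--(\ref{Nm}) by hand and apply the three-point Simpson rule to
each layer in (\ref{QIII}):
\begin{center}
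\begin{tabular}{c|c|c|c|c}
$\Lambda$&$\ \cos\chi_1\ $&$\ \int_0^{\chi_1}d\chi/\bar N\ $&$\ \int_{\chi_1}^{\chi_R}d\chi/\bar N\ $&
$\ Q_{\text{III}}\ $\\ \hline
$\ 0.795\ $&$0.7956$&$1.410$&$0.2545$&$0.998$\\
$\ 0.800\ $&$0.7935$&$1.427$&$0.2555$&$1.002$
\end{tabular}
\end{center}
Thus $\Lambda^*_{\text{III}}\simeq0.80$. The quadrature is used only for this decimal value. The
characterization (\ref{LIII}) is exact.

\subsection{The diameter is the fastest of all routes}

The inequality $T_{\text{c}}\leq T_{\text{s}}$ does not by itself exclude a faster route that enters the
star but avoids its center. We shall now exclude such routes, in classes I and II, in the whole range
$\Lambda\leq\Lambda^*$. By enlarging $\rho_{\text{max}}$ we may assume that $\Lambda=\Lambda^*$. The
reference geometry then has $Q=1$, that is,
\begin{equation}\label{crit}
\ell(R)=\frac{\pi a}{2}\ ,\qquad a\equiv\bar h(R)\ .
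\end{equation}

We first establish a property of the two reference geometries. Let $r_a\leq R$ be the smallest radius at
which $\bar h=a$. Then
\begin{equation}\label{shape}
\frac{d\bar h}{d\ell}\geq\sqrt{1-\frac{\bar h^2}{a^2}}\quad\text{on}\ [0,r_a]\ ,\qquad\text{and}\qquad
\bar h\geq a\quad\text{on}\ [r_a,R]\ .
\end{equation}
For class II this follows from (\ref{sphere}), since $\vartheta=\pi/2$, $a=a_0$, and $r_a=R$. For class I
put $z=x^2$. Equation (\ref{refI}) gives $d\bar h/d\ell=[1-(1+\alpha)z]/\sqrt{1-z}$, and therefore
\begin{equation}\label{K}
K\equiv\frac{1-(d\bar h/d\ell)^2}{\bar h^2}=\frac{1+2\alpha-(1+\alpha)^2z}{(1-z)^{1+\alpha}}\ ,\qquad
\frac{dK}{dz}=\frac{\alpha(1+\alpha)[1-(1+\alpha)z]}{(1-z)^{2+\alpha}}\ .
\end{equation}
Both $\bar h$ and $K$ increase up to $z=1/(1+\alpha)$ and decrease afterwards. At that point
$d\bar h/d\ell=0$. Hence $K\leq1/\bar h_{\text{max}}^2\leq1/a^2$ everywhere, and (\ref{shape}) follows.

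Integrating the first inequality in (\ref{shape}), and using the second one beyond $r_a$, we find
\begin{equation}\label{sine}
\bar h\geq a\sin(\ell/a)\qquad\text{for}\quad0\leq\ell\leq\pi a/2\ .
\end{equation}

Now consider any piecewise smooth route between the two antipodal points of the actual object. Let $T$ be
its travel time and $r_{\text{min}}$ its smallest radius. If $r_{\text{min}}=0$, then
$T\geq T_{\text{c}}$ directly from (\ref{opt}). Suppose that $r_{\text{min}}>0$. Since
$C\leq\Lambda^*/3\leq1/3$, the function $h$ increases outside the star. Its minimum $b$ on
$[r_{\text{min}},\infty)$ is thus attained at some $r_b\in[r_{\text{min}},R]$. Along the route, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
dt\geq b\,|d\Omega|+\sqrt{h^2-b^2}\,|d\sigma|\ .
\end{equation}
The route sweeps an angle of at least $\pi$, and it covers the interval $[r_b,R]$ at least twice.
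Subtracting $T_{\text{c}}=2\int_0^Rh\,d\sigma$, we obtain
\begin{equation}\label{Psi}
T-T_{\text{c}}\geq b\,(\pi-2\Psi)\ ,\qquad
\Psi\equiv\int_0^{r_b}H\,d\sigma+\int_{r_b}^R\psi(H)\,d\sigma\ ,
\end{equation}
where $H=h/b$ and $\psi(H)=H-\sqrt{H^2-1}$ for $H\geq1$. We set $\psi=1$ for $H<1$, so that $\psi$ is
positive and non-increasing.

Let $\bar b=\bar h(r_b)$ and $\bar H=\bar h/\bar b$. By (\ref{ref}), we have $d\sigma\leq d\bar\sigma$,
and
\begin{equation}
H\leq\bar H\quad\text{for}\ \ r\leq r_b\ ,\qquad H\geq\bar H\quad\text{for}\ \ r\geq r_b\ .
\end{equation}
Both integrals in (\ref{Psi}) can therefore only grow when we pass to the reference geometry:
\begin{equation}\label{Psibar}
\Psi\leq\bar\Psi\equiv\frac{\ell(r_b)}{\bar b}+\int_{r_b}^R\psi(\bar H)\,\frac{d\ell}{\bar h}\ .
\end{equation}
It remains to show that $\bar\Psi\leq\pi/2$. There are two cases.

(i) If $r_b\geq r_a$, then $\bar h\geq a$ on $[r_b,R]$, and in particular $\bar b\geq a$. Since
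$\psi\leq1$, we get $\bar\Psi\leq\ell(R)/a=\pi/2$.

(ii) If $r_b<r_a$, then $\bar b<a$. By (\ref{shape}), $\bar h\leq\bar b$ on $[0,r_b]$ and
$\bar h\geq\bar b$ on $[r_b,R]$. Hence $\bar b\bar\Psi=\int_0^{\pi a/2}f(\bar h)\,d\ell$, where $f(u)=1$
for $u\leq\bar b$ and $f(u)=1-\sqrt{1-\bar b^2/u^2}$ for $u\geq\bar b$. This function is non-increasing,
so (\ref{sine}) gives \cite{Noteint}
\begin{equation}\label{final}
\bar b\bar\Psi\leq\int_0^{\pi a/2}f\big(a\sin(\ell/a)\big)\,d\ell
=\frac{\pi a}{2}-a\int_{\bar b}^a\sqrt{\frac{u^2-\bar b^2}{a^2-u^2}}\;\frac{du}{u}
=\frac{\pi\bar b}{2}\ .
\end{equation}

In both cases $\Psi\leq\pi/2$. We have thus proved that, in classes I and II,
\begin{equation}\label{all}
\Lambda\leq\Lambda^*\quad\implies\quad T_{\text{c}}\leq T\quad
\text{for every route between the antipodal points}\ .
\end{equation}
The constants are optimal for this statement too, because just above them there are objects in which the
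surface route already beats the diameter.

\section{Summary}

We have determined how dense a static spherical object must be before a detour between two antipodal
points can save time. The results are as follows:

(1) Under the assumptions of \cite{Hod2}, the constant $0.248$ in (\ref{Hod}) can be replaced by
$\Lambda^*_{\text{I}}\simeq0.615$ [see Eq. (\ref{LI})], and by no larger number. In this entire range no
route is faster than the diameter [see Eq. (\ref{all})]. If $p\leq\rho/3$, the same holds with the
optimal constant $\frac32(1-4/\pi^2)\simeq0.892$.

(2) For every perfect fluid star, and more generally whenever $p_T\geq p$, no route is faster than the
diameter if $\Lambda\leq1$. The value found in \cite{Hod1} for constant density is therefore the optimal
threshold over all density profiles.

(3) Under the full dominant energy condition, and for $\Lambda\leq1$, the ratio
$T_{\text{c}}/T_{\text{s}}$ is maximized by the two-layer star (\ref{refIII}). The optimal threshold for
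$T_{\text{c}}\leq T_{\text{s}}$ is $\Lambda^*_{\text{III}}\simeq0.80$ [see Eq. (\ref{LIII})]. For this
class we claim the stronger statement about all routes only in the range $\Lambda\leq\Lambda^*_{\text{I}}$
of Eq. (\ref{LI}).

(4) For classes I and II, Eq. (\ref{mass}) is the least upper bound on the crossing time at given $M$,
$R$, and $\rho_{\text{max}}$. For $w=1$ it is the optimal form of the estimate
$T_{\text{c}}\leq2R(1-2\Lambda/3)^{-2}(1-2C)^{-1}$ of \cite{Hod2}.

These bounds reach the neutron star regime. The example left undecided in \cite{Hod2} has
$R\simeq12\,$km and $\rho_{\text{max}}\simeq6\times10^{17}\,$kg/m$^3$, so that $\Lambda\simeq0.8$. If
this star is a perfect fluid, result (2) shows that the diameter is the fastest route, whatever the
equation of state. Knowledge of the mass can decide between the diameter and the surface route even for
$\Lambda>1$. For instance, a fluid star with $M=1.4M_\odot$, $R=12\,$km, and
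$\rho_{\text{max}}=10^{18}\,$kg/m$^3$ has $\Lambda\simeq1.34$ and $\Lambda_0\simeq0.71$, and
Eq. (\ref{mass}) gives $T_{\text{c}}/T_{\text{s}}<0.9$.

\begin{thebibliography}{99}
\bibitem{Noteunits} Newton's constant and the speed of light are set to unity. The letter $c$ is reserved
for $\cos\chi$.
\bibitem{Notereg} The proofs of the bounds for class I use only the first two equations in (\ref{Ein}).
They remain valid if $p$ is merely bounded and piecewise continuous, with a possible jump at the surface.
All the objects used to prove optimality, in all three classes, have a continuous and non-negative radial
pressure.
\end{thebibliography}

\end{document}
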